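\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\ep{\varepsilon}
\newcommand\M{\mathcal{M}}
\newcommand\D{\mathcal{D}}
\newcommand\Nb{\mathcal{N}}
\newcommand\Shat{\widehat S_\mu(\rho,\widehat\delta,\alpha,\ep^\rho_M)}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the heterogeneous ubiquity theorem]
{A short proof of the heterogeneous ubiquity theorem in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_n\in[0,1]^d$, $\lambda_n\to0$, $\delta\ge1$ and $\rho\in(0,1]$.
The heterogeneous ubiquity theorem of Barral and Seuret bounds from below
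the size of the set of points lying in infinitely many of those balls
$B(x_n,\lambda_n^\delta)$ for which a given measure $\mu$ satisfies
$\mu(B(x_n,\lambda_n^\rho))\approx\lambda_n^{\rho\alpha}$.

We prove this theorem, with its measure and its gauge function, by one
argument valid for all $\rho$. The mass of a measure is moved a short
distance into the target balls, and a single inequality shows that its
Frostman constant hardly increases. The tools are the finite Vitali lemma
and weak compactness. When $\rho<1$, two error terms of the original
statement have to be corrected, as we show by examples. The dimension
bound is unaffected.
\end{abstract}

\maketitle

\section{Introduction}

Jarn\'{\i}k's theorem \cite{J} is the model for a family of results of the
following kind: if the balls $B(x_n,\lambda_n)$ cover almost every point
infinitely often, then contracting their radii to $\lambda_n^\delta$
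divides the dimension of the limsup set by at most $\delta$. For Lebesgue
measure, the definitive statement is the mass transference principle
\cite{BV}.

Barral and Seuret \cite[Theorem 2.7]{BS} replaced Lebesgue measure by a
measure $m$ of dimension at least $\beta$ with a weak form of
self-similarity. This allows one to retain only the indices $n$ for which
$\mu(B(x_n,\lambda_n^\rho))\approx\lambda_n^{\rho\alpha}$, where $\alpha$
is the local dimension of another measure $\mu$ at $m$-typical points.
Their lower bound for the dimension of the resulting limsup set is
\begin{equation}\label{D}
D=D(\beta,\rho,\delta)=\min\Big(\frac{d(1-\rho)+\rho\beta}{\delta},\,\beta\Big).
\end{equation}
They construct two Cantor sets, one for $\rho=1$ and one for $\rho<1$,
using Besicovitch's covering theorem in every box of every generation.

\smallskip

Later work has followed two main lines.
\begin{itemize}
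\item The case $\rho=1$ has been refined and extended. Durand \cite{Du}
obtained the large intersection property, with a finer gauge, when the
local copies of $m$ are exact rescalings. Daviaud \cite{Da} treated general
measures and open targets by means of an essential Hausdorff content.
\item The passage to the limit has been isolated in general criteria,
based on energies \cite{PR,P} or on Hausdorff contents \cite{F,EB,H1}. The
simplest treatment of singular measures that we know is He's \cite{H2}. It
gives the dimension bound for $\rho=1$ and quasi-self-conformal $m$, and
combines Besicovitch's theorem, Frostman's lemma and the large
intersection criterion of \cite{H1}.
\end{itemize}
To our knowledge, none of these papers reproves the case $\rho<1$, or the
explicit gauge under the hypotheses of \cite{BS}.

\smallskip

The proof below covers both, and uses no Besicovitch theorem, Frostman
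lemma, Hausdorff content or large intersection class. Given a measure
$\nu$, we cut its support into small pieces and move the whole mass of
each piece into nearby target balls. At large scales the new measure looks
like $\nu$, and at small scales the gauge leaves room for any constant.
Since no mass is discarded, there is no renormalization, and the Frostman
constant stays below a fixed bound when the operation is repeated. Hence
the limit measure needs no further estimate, and there is no tree of boxes
to keep track of.

Several ingredients are borrowed. Placing a copy of $m$ in each target,
and distinguishing one large ball from many small ones, are ideas of
\cite{BS}; the second is also in \cite{BV}. Approximating a measure by
measures carried by the targets is the point of view of \cite{PR,P}.
Successive small perturbations of a measure go back at least to Kaufman
\cite{K}, and nested open sets are used as in Falconer \cite{F}. Our
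contribution is the pointwise criterion of Proposition~\ref{move}, with
its proof through inequality \eqref{key}.

\smallskip

Section~\ref{sdef} states the theorem and compares it with the original
statement. Sections~\ref{smove} and~\ref{sproof} contain the whole proof.
The examples of Section~\ref{sex} serve only to justify the two corrections
needed when $\rho<1$. References to \cite{BS} are to the arXiv text.

\section{Definitions and statement of the result}\label{sdef}

We use the supremum norm $|\cdot|$ on $\R^d$, and balls are open. Measures
are finite Borel measures, and $\|m\|$ is the total mass of $m$.

Fix an integer $c\ge2$. A \emph{box} of generation $j\ge 0$ is a set
$L=c^{-j}(\mathbf k+[0,1)^d)\subset[0,1)^d$ with $\mathbf k\in\mathbb Z^d$.
Its side is $|L|=c^{-j}$. For $y\in[0,1)^d$, let $\Nb_j(y)$ consist of the
box of generation $j$ containing $y$ and of its neighbors. These at most
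$3^d$ boxes cover $B(y,c^{-j})\cap[0,1)^d$. If $x\in[0,1]^d$ and
$0<r\le1$, then
\begin{equation}\label{box}
B(x,r)\text{ contains a box $L$ with } r/c\le|L|<r,
\end{equation}
namely any box of that size whose closure contains $x$.

\subsection{Heterogeneous ubiquitous systems}

Let $x_n\in[0,1]^d$, and let $(\lambda_n)$ be positive, non-increasing and
tend to $0$. Let $\mu$ be a measure with support $[0,1]^d$, and let
$\alpha>0$, $\beta\in(0,d]$, $\rho\in(0,1]$. Discarding finitely many
terms, we assume $2\lambda_n^\rho<1$. The next definition merges
Definitions 2.3 and 2.5 of \cite{BS}. It omits some monotonicity
requirements that we do not use.

\begin{definition}\label{ubi}
The family $\{(x_n,\lambda_n)\}$ is a \emph{$\rho$-heterogeneous
ubiquitous system} with respect to $(\mu,\alpha,\beta)$ if there are
functions $\varphi,\psi,\chi$ and a measure $m$ with support $[0,1]^d$
satisfying {\bf(1)}--{\bf(4)}.

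\smallskip
{\bf(1)} Each $\omega\in\{\varphi,\psi,\chi\}$ is continuous and
non-decreasing on $\R_+$, $\omega(0)=0$, and $r^{-\omega(r)}$ is
non-increasing near $0$. Moreover $r^{-\varphi(r)}\to\infty$ as $r\to0$.
The same is true of $r^{-\chi(r)}$ if $\rho<1$, while $\chi\equiv0$ if
$\rho=1$.

\smallskip
{\bf(2)} For $m$-almost every $y$, all large $j$ and all $I\in\Nb_j(y)$,
\begin{gather}
|I|^{\alpha+\psi(|I|)}\le\mu(I)\le|I|^{\alpha-\psi(|I|)},\label{Pmu}\\
m(I)\le|I|^{\beta-\varphi(|I|)}.\label{Pm}
\end{gather}
In addition, $m$-almost every $y$ has the following property.
\begin{itemize}
\item If $\rho=1$: $y\in B(x_n,\lambda_n/2)$ for infinitely many $n$.
\item If $\rho<1$: for infinitely many $j$, there are at least
$c^{j(d(1-\rho)-\chi(c^{-j}))}$ pairwise disjoint balls $B(x_n,\lambda_n)$
with $x_n\in B(y,c^{-\rho j})$ and
$c^{-j+1}\le\lambda_n\le c^{-j(1-\chi(c^{-j}))}$.
\end{itemize}

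\smallskip
{\bf(3)} Each box $L$ carries a measure $m^L$, equivalent to $m_{|L}$,
whose affine image on $[0,1)^d$ has the almost everywhere property
\eqref{Pm}.

Let $E^L_n$ be the set of $z\in L$ such that
\begin{equation}\label{EL}
m^L(I)\le(|I|/|L|)^{\beta-\varphi(|I|/|L|)}
\quad\text{whenever } I\in\Nb_j(z),\ c^{-j}\le c^{-n}|L|,
\end{equation}
and let $n_L$ be the least $n\ge1$ with $m^L(E^L_n)\ge\|m^L\|/2$. Call $L$
\emph{good} if
\begin{equation}\label{good}
\max\big(c^{n_L},\|m^L\|^{-1}\big)\le|L|^{-\varphi(|L|)}.
\end{equation}

{\bf(4)} If $\rho=1$, a set $\D\subset(1,\infty)$ is given. For each
$\gamma\in\D$ and $m$-almost every $y$, there are infinitely many $n$ such
that $y\in B(x_n,\lambda_n/2)$ and one of the largest boxes contained in
$B(x_n,\lambda_n^\gamma)$ is good. If $\rho<1$, every small enough box is
good, and $\D=(1,\infty)$.
\end{definition}

\subsection{The lower bound for conditioned limsup sets}

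Given $M\ge1$, put $\ep^\rho_{M,n}=\max(\ep_n^+,\ep_n^-)$, where
\begin{equation}\label{eps}
u^{\alpha\pm\ep_n^\pm}=M^{\mp1}(2u)^{\alpha\pm\psi(2u)\pm2\alpha\chi(2u)},
\qquad u=\lambda_n^\rho .
\end{equation}
Call $n$ \emph{admissible} if
\[
\lambda_n^{\rho(\alpha+\ep^\rho_{M,n})}\le\mu\big(B(x_n,\lambda_n^\rho)\big)
\le\lambda_n^{\rho(\alpha-\ep^\rho_{M,n})}.
\]
For a sequence $\widehat\delta=(\delta_n)$ in $[1,\infty)$, set
\[
\Shat=\bigcap_{k\ge1}\ \bigcup_{n\ge k,\ n\text{ admissible}}
B(x_n,\lambda_n^{\delta_n}).
\]
Let $\widehat\D$ be the set of finite limits of non-decreasing sequences
in $\{1\}\cup\D$. With $D$ as in \eqref{D}, let
\[
\kappa=\frac{\beta}{\rho d}\quad\text{if $D=\beta>\rho d$},
\qquad \kappa=1\quad\text{otherwise}.
\]

\begin{theorem}\label{main}
Let $\{(x_n,\lambda_n)\}$ be a $\rho$-heterogeneous ubiquitous system with
respect to $(\mu,\alpha,\beta)$. There is $M\ge1$ with the following
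property. For every $\delta\in\widehat\D$ there are a non-decreasing
sequence $\widehat\delta$ tending to $\delta$, a probability measure
$m_{\rho,\delta}$ with compact support in $\Shat$, and $C>0$, such that
\begin{equation}\label{concl}
m_{\rho,\delta}(B(x,r))\le C\,r^{D-(d+3)\varphi(r)-\kappa\chi(r)}
\end{equation}
for all $x\in\R^d$ and all small $r$. If $\delta\in\{1\}\cup\D$, the
sequence $\widehat\delta$ can be taken constant.
\end{theorem}

By the mass distribution principle, $\Shat$ has positive Hausdorff measure
for the gauge in \eqref{concl}, and its dimension is at least $D$.

\begin{remark}\label{compare}
{\em 1.} The exponent in \cite[Theorem 2.7]{BS} is
$D-(d+4)\varphi(r)-\chi(r)$. So \eqref{concl} is stronger whenever
$\kappa=1$, in particular whenever $\rho=1$. In the remaining range
$D=\beta>\rho d$, the original exponent is false in general, and $\kappa$
is the least possible coefficient of $\chi$ (Proposition~\ref{ex1}).

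\smallskip
{\em 2.} In \cite{BS}, formula \eqref{eps} is printed with $u=\lambda_n$,
whereas the proof there (Lemma 5.1) works with $u=\lambda_n^\rho$. The two
agree when $\rho=1$. When $\rho<1$, the printed formula can make the limsup
set empty (Proposition~\ref{ex2}).

\smallskip
{\em 3.} The definitions in \cite{BS} do not say whether balls are open.
We take them open, as does the account of the theorem in \cite{Du}. The
proof also applies to closed balls if $\rho<1$, or if $m$ does not charge
the boundaries of boxes. In the latter case, remove these boundaries from
the set $Y$ of Section~\ref{sproof}.
\end{remark}

\section{Moving mass into open sets}\label{smove}

Call $f:(0,\infty)\to(0,\infty)$ \emph{regular} if $f\ge1$ on $[1,\infty)$
and $f(ar)\le a^df(r)$ for all $a\ge1$, $r>0$. Such a function has a
positive lower bound on each interval $[r_0,\infty)$, $r_0>0$. The
Frostman constant of a measure $\nu$ is
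\[
[\nu]_f=\sup_{x\in\R^d,\ r>0}\frac{\nu(B(x,r))}{f(r)}.
\]

\begin{proposition}\label{move}
Let $f,h$ be regular, with $f(r)/h(r)\to0$ as $r\to0$. Let $Y\subset\R^d$
be non-empty and let $U_1,U_2,\dots$ be open sets. Denote by $\M$ the set
of probability measures $\nu$ with compact support contained in $Y$ and
$[\nu]_f<\infty$.

Assume that for all $y\in Y$, $k\ge1$ and $\eta>0$, there are
$R\in(0,\eta)$ and $\sigma\in\M$ such that
$\supp\sigma\subset B(y,R)\cap U_k$ and
\begin{equation}\label{hyp}
f(R)\,\sigma(B(x,r))\le\eta\,h(r)\qquad(x\in\R^d,\ 0<r\le R).
\end{equation}
Then there is a probability measure $\nu_\infty$ with compact support in
$\bigcap_kU_k$ and $[\nu_\infty]_h<\infty$.
\end{proposition}

\begin{proof}
The set $\M$ is non-empty and convex. Every $\nu\in\M$ has
$[\nu]_h<\infty$, since $f\le h$ near $0$.

\smallskip
{\bf - First step: one move.} \emph{Let $\nu\in\M$, $A>[\nu]_h$, $k\ge1$,
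and let $V\supset\supp\nu$ be open. Then some $\nu'\in\M$ satisfies
$\supp\nu'\subset V\cap U_k$ and $[\nu']_h<A$.}

Take $\eta>0$ so small that $V$ contains the $\eta$-neighborhood of
$\supp\nu$. The assumption attaches a pair $(R,\sigma)$ to each
$y\in\supp\nu$, and finitely many of the balls $B(y,2R)$ cover $\supp\nu$.
Go through them by decreasing radius, keeping each ball that misses those
already kept. This gives triples $(y_i,R_i,\sigma_i)$ such that the balls
$B(y_i,2R_i)$ are disjoint and the balls $B(y_i,6R_i)$ cover $\supp\nu$.
Partition $\supp\nu$ into Borel sets $P_i\subset B(y_i,6R_i)$, and put
\[
\nu'=\sum_i\nu(P_i)\,\sigma_i .
\]
Then $\nu'\in\M$ and $\supp\nu'\subset V\cap U_k$.

Fix a ball $B=B(x,r)$ and consider the indices $i$ with $\sigma_i(B)>0$.
They satisfy $|x-y_i|<r+R_i$.
\begin{itemize}
\item If $R_i\le r$, then $P_i\subset B(x,r+7\min(r,\eta))$.
\item If $R_i>r$, then $x\in B(y_i,2R_i)$, so there is at most one such
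$i$. For this index $\nu(P_i)\le6^d[\nu]_ff(R_i)$, and \eqref{hyp} applies.
\end{itemize}
Therefore
\begin{equation}\label{key}
\nu'(B(x,r))\le\nu\big(B(x,r+7\min(r,\eta))\big)+6^d\eta\,[\nu]_f\,h(r).
\end{equation}
The first term on the right is always at most $8^d[\nu]_ff(r)$. When
$r>\sqrt\eta$, it is also at most $(1+7\sqrt\eta)^d[\nu]_hh(r)$. Hence
\[
[\nu']_h\le\max\Big(8^d[\nu]_f\sup_{r\le\sqrt\eta}\frac{f(r)}{h(r)},\
(1+7\sqrt\eta)^d[\nu]_h\Big)+6^d\eta\,[\nu]_f .
\]
The right side tends to $[\nu]_h$ as $\eta\to0$, so it is less than $A$
for small $\eta$.

\smallskip
{\bf - Second step: iteration.} Choose $\nu_0\in\M$, $A>[\nu_0]_h$ and a
bounded open set $V_0\supset\supp\nu_0$. The first step yields inductively
$\nu_k\in\M$, and then an open set $V_k$, with
\[
[\nu_k]_h<A,\qquad
\supp\nu_k\subset V_k\subset\overline{V_k}\subset V_{k-1}\cap U_k .
\]
Let $\nu_\infty$ be a weak limit point of $(\nu_k)$. It is a probability
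measure carried by the compact set
$\bigcap_k\overline{V_k}\subset\bigcap_kU_k$. Since balls are open,
$[\nu_\infty]_h\le A$.
\end{proof}

\section{Conditioned ubiquity and saturation. Proof of
Theorem~\ref{main}}\label{sproof}

Here $a\lesssim b$ means $a\le Cb$ with $C$ depending only on
$c,d,\alpha,\rho$. By {\bf(1)}, for $\omega\in\{\psi,\chi\}$ and small
$r\le s$,
\begin{equation}\label{slow}
s^{-\omega(s)}\le r^{-\omega(r)}\le r^{-\omega(s)}\le(s/r)\,s^{-\omega(s)}.
\end{equation}
Let $\Phi(r)=\sup\{u^{-\varphi(u)}:\min(r,1)\le u\le1\}$, and define $X$
from $\chi$ in the same way. These functions are non-increasing and at
least $1$. Near $0$ they equal $r^{-\varphi(r)}$ and $r^{-\chi(r)}$.

Fix $\delta\in\widehat\D$. The functions
\[
f(r)=r^\beta\,\Phi(r),\qquad h(r)=r^D\,\Phi(r)^{d+3}X(r)^\kappa
\]
are regular, and $f/h\to0$ at $0$. Put $\gamma_k=\delta$ for all $k$ if
$\delta\in\{1\}\cup\D$. Otherwise choose $\gamma_k\in\D$ increasing to
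$\delta$. We shall apply Proposition~\ref{move} to the open sets
\[
U_k=\bigcup_{n\ge k,\ n\text{ admissible}}B(x_n,\lambda_n^{\gamma_k}).
\]
For $Y$ we take a Borel set of full $m$-measure in $[0,1)^d$ whose points
satisfy {\bf(2)} and, if $\rho=1$, satisfy {\bf(4)} for every $\gamma_k>1$.

The first lemma, a variant of \cite[Lemmas 4.1 and 5.1]{BS}, fixes $M$.
Let $\theta=1/2$ if $\rho=1$, and $\theta=c^{-\rho}$ if $\rho<1$.

\begin{lemma}\label{adm}
There is $M=M(c,d,\alpha,\rho)\ge1$ such that, for each $y\in Y$, every
large enough $n$ with $|x_n-y|<\theta\lambda_n^\rho$ is admissible.
\end{lemma}

\begin{proof}
With $u=\lambda_n^\rho$ we have
$B(y,(1-\theta)u)\subset B(x_n,u)\subset B(y,2u)$. So $B(x_n,u)$ contains
the box $I\ni y$ with $(1-\theta)u/c\le|I|<(1-\theta)u$. For small $u$, its
intersection with $[0,1]^d$ is covered by $\Nb_j(y)$, where
$2u\le c^{-j}<2cu$. By \eqref{Pmu} and \eqref{slow}, for large $n$,
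\[
(2u)^{\alpha+\psi(2u)}\lesssim\mu(B(x_n,u))\lesssim(2u)^{\alpha-\psi(2u)}.
\]
As $\chi\ge0$, the claim follows from \eqref{eps}.
\end{proof}

\begin{lemma}\label{copy}
Every box $L$ contains the support of some $\sigma_L\in\M$. If $L$ is
good, this measure satisfies
\begin{equation}\label{sigmaL}
\sigma_L(B(x,r))\lesssim(r/|L|)^D\,\Phi(r)^{d+1}\qquad(x\in\R^d,\ r>0).
\end{equation}
\end{lemma}

\begin{proof}
Since $m^L\ll m$, there is a compact set $F\subset E^L_{n_L}\cap Y$ with
$m^L(F)\ge\|m^L\|/3>0$. Let $\sigma_L$ be the normalized restriction of
$m^L$ to $F$. We claim that
\begin{equation}\label{raw}
\sigma_L(B(x,r))\lesssim\big(c^{\beta n_L}+\|m^L\|^{-1}\big)\,
(r/|L|)^\beta\,\Phi(r).
\end{equation}
If $2r>c^{-n_L}|L|$, the right side is at least $2^{-d}$ and there is
nothing to prove. Otherwise let $2r\le c^{-j}<2cr$, so that
$c^{-j}\le c^{-n_L}|L|$. We may assume that $B(x,r)$ contains a point
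$z\in F$. Then $\Nb_j(z)$ covers $B(x,r)\cap L$, and \eqref{EL} gives
$m^L(B(x,r))\le3^du^{\beta-\varphi(u)}$ with $u=c^{-j}/|L|$. Since
$r\le u\le\min(1,2cr/|L|)$, this proves \eqref{raw}. In particular
$\sigma_L\in\M$.

If $L$ is good and $r\le|L|$, the first factor in \eqref{raw} is at most
$2\Phi(r)^d$ by \eqref{good}, and \eqref{sigmaL} follows from $D\le\beta$.
For $r>|L|$, \eqref{sigmaL} is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\rho=\delta=1$, then $Y$ lies in the limsup set by {\bf(2)} and
Lemma~\ref{adm}, and any $\sigma_L$ will do. We now exclude this case.

\smallskip
{\bf - First step: the measure $\sigma$.} Fix $y\in Y$ and $k\ge1$. Along
a sequence of numbers $t\to0$, there are finite non-empty sets $J$ of
indices, with $\min J\to\infty$, such that:
\begin{itemize}
\item[(a)] $\lambda_n\ge t$ and $|x_n-y|<\theta t^\rho$ for $n\in J$;
\item[(b)] the balls $B(x_n,t)$, $n\in J$, are disjoint, and
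$1/\#J\lesssim t^{d(1-\rho)}X(t)$;
\item[(c)] each $B(x_n,t^{\gamma_k})$, $n\in J$, contains a good box $L_n$
with $|L_n|\ge t^\delta/c$.
\end{itemize}
Indeed, if $\rho=1$, take $J=\{n\}$ and $t=\lambda_n$, with $n$ given by
{\bf(4)} for $\gamma_k$. If $\rho<1$, take $t=c^{-j+1}$ and the indices
given by {\bf(2)}, and use \eqref{slow} for (b). In both cases (c) follows
from {\bf(4)} and \eqref{box}. Put
\[
R=2t^\rho,\qquad\sigma=\frac1{\#J}\sum_{n\in J}\sigma_{L_n}\in\M .
\]
For small $t$, every $n\in J$ is admissible by (a) and Lemma~\ref{adm}.
Thus $\supp\sigma\subset B(y,R)\cap U_k$.

\smallskip
{\bf - Second step: proof of \eqref{hyp}.} Let $B=B(x,r)$ with $r\le R$.
Then $f(R)\le R^\beta\Phi(r)$. By (b) and a comparison of volumes, $B$
meets at most $(2+r/t)^d$ of the boxes $L_n$.

\smallskip
$\bullet$ If $r\le t$, then (b), (c) and \eqref{sigmaL} give
\[
f(R)\,\sigma(B)\lesssim t^{\rho\beta+d(1-\rho)-\delta D}\,
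r^D\,\Phi(r)^{d+2}X(t)\le\frac{h(r)}{\Phi(r)},
\]
because the exponent of $t$ is non-negative and $X(t)\le X(r)^\kappa$.

\smallskip
$\bullet$ If $t<r\le R$, then (b) gives $\sigma(B)\lesssim(r/R)^dX(t)$.
Moreover $X(t)\le t^{-\chi(r)}\lesssim X(r)^{1/\rho}$, since
$t\ge(r/2)^{1/\rho}$. Using $\sigma(B)\le\sigma(B)^{\beta/d}$, we get for
small $t$
\[
f(R)\,\sigma(B)\lesssim r^\beta\,\Phi(r)\,X(r)^{\beta/(\rho d)}
\le\frac{h(r)}{\Phi(r)}.
\]
If $D=\beta$, the last inequality holds because $\kappa\ge\beta/(\rho d)$.
If $D<\beta$, it holds because $r^{\beta-D}X(r)^{\beta/(\rho d)}\to0$ as
$r\to0$.

\smallskip
In both cases $f(R)\sigma(B)\lesssim h(r)/\Phi(R)$. As $t\to0$ we have
$R\to0$ and $\Phi(R)\to\infty$, so the assumption of
Proposition~\ref{move} is satisfied. We obtain a probability measure
$m_{\rho,\delta}$ satisfying \eqref{concl}, with compact support
$K\subset\bigcap_kU_k$.

\smallskip
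{\bf - Last step: the sequence $\widehat\delta$.} By compactness, there are
$N_1<N_2<\cdots$ such that $K$ is covered by the balls
$B(x_n,\lambda_n^{\gamma_k})$ with $n$ admissible and $k\le n\le N_k$. Put
$\delta_n=\gamma_k$, where $k$ is the least integer with $n\le N_k$. This
sequence is non-decreasing, tends to $\delta$, and is constant if
$\delta\in\{1\}\cup\D$. For $n\le N_k$ we have $\delta_n\le\gamma_k$, hence
$B(x_n,\lambda_n^{\gamma_k})\subset B(x_n,\lambda_n^{\delta_n})$.
Therefore $K\subset\Shat$.
\end{proof}

\section{Examples}\label{sex}

We show that the two corrections in Remark~\ref{compare} are necessary.
Fix $\rho<1$ and $\beta\in(0,d]$. Implicit constants may now depend on all
the fixed data. The functions $\varphi,\psi,\chi$ are specified near $0$
only, and we take $r^{-\varphi(r)}=\log(1/r)$ throughout. In both examples
$r^{\ep-a\varphi(r)-b\chi(r)}$ is non-decreasing near $0$ for all $\ep>0$
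and $a,b\ge0$. These are the requirements of \cite{BS} omitted from
Definition~\ref{ubi}.

\subsection{A measure $m$ and a clustered family $\{(x_n,\lambda_n)\}$}

Take a probability measure $\tau$ with compact support in $(0,1)^d$ such
that $\tau(B(x,r))\asymp r^\beta$ for $x\in\supp\tau$ and $r\le1$. The
natural measure on a self-similar Cantor set will do, or on a cube if
$\beta=d$. Let $\tau_L$ be its affine copy in the box $L$. Enumerate the
boxes as $I_1,I_2,\dots$, and put
\[
m=\sum_i2^{-i}|I_i|^\beta\tau_{I_i},\qquad m^L=\tau_L+m_{|L},\qquad
Z_j=\bigcup_{i\le j}\supp\tau_{I_i}.
\]
Then $m$ has full support and is carried by $\bigcup_jZ_j$, and $m^L$ is
equivalent to $m_{|L}$. We have $m(B(x,r))\lesssim r^\beta$ and
$m^L(B(x,r))\lesssim(r/|L|)^\beta$, uniformly in $L$. So \eqref{Pm} and
{\bf(3)} hold, and $n_L$ is bounded. As $\|m^L\|\ge1$, {\bf(4)} holds too.

Let $\chi$ be given, let $j$ be large, and put $t=c^{-j}$. The number of
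boxes with side in $[t^\rho/c,t^\rho)$ that meet $Z_j$ is
$\lesssim jt^{-\rho\beta}$. For each of them, take the
$\lceil t^{-d(1-\rho)}/X(t)\rceil$ points of $3ct\,\mathbb Z^d$ nearest to
its center, and give them the radius $ct$. The balls of such a cluster are
disjoint. They lie within distance
\[
r_j\asymp t^\rho X(t)^{-1/d}=o(t^\rho)
\]
of the center of the box. Listing these points and radii by increasing $j$
gives a family $\{(x_n,\lambda_n)\}$ that has the last property in
{\bf(2)} at every $y\in\bigcup_jZ_j$. It remains to choose $\chi$, and a
measure $\mu$ satisfying \eqref{Pmu}.

\subsection{The two error terms}

\begin{proposition}\label{ex1}
There is a $\rho$-heterogeneous ubiquitous system with the following
property. For all $a\ge0$, $0\le b<\beta/(\rho d)$, $M$ and
$\widehat\delta$, the set $\Shat$ has Hausdorff measure zero for the gauge
$g(r)=r^{\beta-a\varphi(r)-b\chi(r)}$.
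\end{proposition}

Consequently, this set is null for any measure $\nu$ such that
$\limsup_{r\to0}\nu(B(x,r))/g(r)$ is finite at each of its points. When
$D=\beta>\rho d$, this applies to $a=d+4$ and $b=1$.

\begin{proof}
Let $\mu$ be Lebesgue measure on $[0,1]^d$, $\alpha=d$, $\psi=0$ and
$\chi(r)=1/\log\log(1/r)$. Every point of $\Shat$ lies in clusters of
infinitely many levels $j$. With $t=c^{-j}$, we have
$X(2r_j)=X(t)^{\rho+o(1)}$ and $j\,\Phi(2r_j)^a=X(t)^{o(1)}$. The cost of
covering the clusters of level $j$ is therefore at most a constant times
\[
jt^{-\rho\beta}g(2r_j)=X(t)^{b\rho-\beta/d+o(1)}.
\]
This is summable in $j$, because $\log X(c^{-j})\asymp j/\log j$.
\end{proof}

\begin{proposition}\label{ex2}
Let $\beta<\alpha<d$. If \eqref{eps} is read with $u=\lambda_n$, there is
a $\rho$-heterogeneous ubiquitous system for which $\Shat$ is empty for
all $M$ and $\widehat\delta$.
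\end{proposition}

\begin{proof}
Take $\chi=\varphi$, $\psi(r)=(\log(1/r))^{-1/2}$ and
$w_j=c^{-j(\alpha+\psi(c^{-j}))}$. Let $\mu_j$ spread the mass $w_j$
uniformly on each box of $\bigcup_{y\in Z_j}\Nb_j(y)$, and let
$\mu=\sum_j\mu_j$. For $j>i$, a ball of radius $c^{-i}$ meets
$\lesssim jc^{(j-i)\beta}$ of the boxes used for $\mu_j$. Since
$w_{j+1}/w_j\to c^{-\alpha}$,
\[
\mu(B(x,c^{-i}))\lesssim\sum_{j\le i}w_jc^{(j-i)d}
+\sum_{j>i}jw_jc^{(j-i)\beta}\lesssim iw_i .
\]
So $\mu$ is finite, has full support, and satisfies \eqref{Pmu} for large
$j$ at each point of $\bigcup_jZ_j$. Also
$\mu(B(x,r))\le r^{\alpha+(1+o(1))\psi(r)}$, uniformly in $x$.

With $u=\lambda_n$, formula \eqref{eps} gives
$\ep^\rho_{M,n}\sim\psi(\lambda_n)=\sqrt\rho\,\psi(\lambda_n^\rho)$. As
$\sqrt\rho<1$, the lower inequality in the definition of admissibility
fails for all large $n$.
\end{proof}

\begin{thebibliography}{99}

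\bibitem{BS} J.~Barral and S.~Seuret, \emph{Heterogeneous ubiquitous
systems in $\R^d$ and Hausdorff dimension}, Bull. Braz. Math. Soc. (N.S.)
38 (2007), 467--515; arXiv:math/0503419.

\bibitem{BV} V.~Beresnevich and S.~Velani, \emph{A mass transference
principle and the Duffin--Schaeffer conjecture for Hausdorff measures},
Ann. of Math. (2) 164 (2006), 971--992.

\bibitem{Da} E.~Daviaud, \emph{An heterogeneous ubiquity theorem,
application to self-similar measures with overlaps}, arXiv:2204.01302.

\bibitem{Du} A.~Durand, \emph{Ubiquitous systems and metric number
theory}, arXiv:0709.3595.

\bibitem{EB} S.~Eriksson-Bique, \emph{A new Hausdorff content bound for
limsup sets}, arXiv:2201.13412.

\bibitem{F} K.~J.~Falconer, \emph{Sets with large intersection
properties}, J. London Math. Soc. (2) 49 (1994), 267--280.

\bibitem{H1} Y.~He, \emph{A unified approach to mass transference
principle and large intersection property}, arXiv:2402.00513.

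\bibitem{H2} Y.~He, \emph{A dimensional mass transference principle from
balls to open sets and applications to dynamical Diophantine
approximation}, arXiv:2508.03359.

\bibitem{J} V.~Jarn\'{\i}k, \emph{Diophantische Approximationen und
Hausdorffsches Mass}, Mat. Sb. 36 (1929), 371--382.

\bibitem{K} R.~Kaufman, \emph{On the theorem of Jarn\'{\i}k and
Besicovitch}, Acta Arith. 39 (1981), 265--267.

\bibitem{P} T.~Persson, \emph{A mass transference principle and sets with
large intersections}, arXiv:1911.10399.

\bibitem{PR} T.~Persson and H.~W.~J.~Reeve, \emph{A Frostman type lemma
for sets with large intersections, and an application to Diophantine
approximation}, arXiv:1302.0954.

\end{thebibliography}

\end{document}
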